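\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
  \Large Bergman orthogonal polynomials without the Grunsky matrix
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Beckermann and Stylianopoulos on strong
asymptotics of Bergman polynomials outside a quasiconformal curve. Let $M$ be the
Gram matrix of finitely many normalized derivatives of Faber polynomials. The proof
rests on the observation that $M^{-1}-I$ is positive semidefinite, so that its
diagonal controls all its entries. Neither operators on $\ell^2$ nor results on the
Grunsky matrix are required, and the error bound is explicit. We also recover the
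theorem of the same authors on the Bergman shift.
\end{abstract}

\section{Introduction and main results}

Let $\Gamma\subset\mathbb C$ be a Jordan curve with interior $G$ and exterior
$\Omega\ni\infty$. Orthonormalizing $1,z,z^2,\dots$ with respect to the area inner
product
\[
   \langle f,g\rangle=\int_G f\,\overline g\,dA,\qquad \|f\|^2=\langle f,f\rangle,
\]
produces the Bergman polynomials $p_0,p_1,\dots$, where $p_n$ has degree $n$ and
positive leading coefficient.

Their behavior in $\Omega$ is governed by the conformal map $\phi$ of $\Omega$ onto
$\mathbb D^*=\{|w|>1\}$ with $\phi(\infty)=\infty$ and $\phi'(\infty)>0$. We write
its inverse as
\[
   \psi(w)=\psi_1w+\psi_0+\psi_{-1}w^{-1}+\cdots .
\]
Let $F_n$ be the Faber polynomial, that is, the polynomial part of $\phi^n$ at
infinity, and put
\[
   f_n(z)=\frac{F_{n+1}'(z)}{\sqrt{\pi(n+1)}},\qquad
   u_n(w)=\sqrt{\frac{n+1}{\pi}}\,w^n .
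\]
Thus $f_n$ has degree $n$ and positive leading coefficient, and the $u_n$ are
orthonormal on the unit disk $\mathbb D$. Differentiation of
$F_{n+1}(\psi(w))=w^{n+1}+\mathcal O(1/w)$ gives
\begin{equation}\label{residual}
   \psi'(w)f_n(\psi(w))=u_n(w)+r_n(w),\qquad
   r_n(w)=\mathcal O(w^{-2})\ \text{ as } w\to\infty,
\end{equation}
with $r_n$ analytic in $\mathbb D^*$. All errors will be measured by the numbers
\[
   \varepsilon_n=\|r_n\|_{L^2(\mathbb D^*)}^2 .
\]

We suppose throughout that $\Gamma$ is quasiconformal, meaning that it is the image
of a circle under a quasiconformal map of the plane. Two textbook facts will be
used. First, $\psi$ extends to a quasiconformal map of $\mathbb C$
\cite[\S II.8]{LV}, \cite[\S 9.4]{Pom}. In other words, it extends to a
homeomorphism in $W^{1,2}_{\rm loc}(\mathbb C)$, still called $\psi$, such that for
some $\kappa\in[0,1)$
\begin{equation}\label{qc}
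   |\overline\partial\psi|\le\kappa\,|\partial\psi|\quad\text{almost everywhere.}
\end{equation}
Second, such a map obeys the usual change of variables formula, with Jacobian
$|\partial\psi|^2-|\overline\partial\psi|^2$ \cite[Chapter 3]{AIM}. In particular,
$\Gamma$ has area zero.

The object of study is the relative error
\[
   A_n(z)=\sqrt{\frac{\pi}{n+1}}\,\frac{p_n(z)}{\phi'(z)\phi(z)^n}-1,
   \qquad z\in\Omega .
\]
That it tends to zero was shown by Carleman \cite{Car} for analytic curves, by
Suetin \cite{Sue} for sufficiently smooth curves, and by Stylianopoulos \cite{Sty}
for piecewise analytic curves without cusps. The corresponding rates for
$\varepsilon_n$, collected in \cite[\S 1]{BS}, are
\[
   \varepsilon_n=\begin{cases}
     \mathcal O(\rho^{2n})\text{ with }\rho<1, & \Gamma\text{ analytic},\\
     \mathcal O(n^{-2(m+\alpha)}), & \Gamma\text{ of class }C^{m+1,\alpha},\ 0<\alpha<1,\\
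     \mathcal O(n^{-1}), & \Gamma\text{ piecewise analytic, no cusps}.
   \end{cases}
\]
All three cases are covered by the main theorem of Beckermann and Stylianopoulos
\cite[Theorem 1.1]{BS}, which is assertion \eqref{rate} below. Our purpose is to
give it a simpler proof.

\begin{theorem}\label{thm1}
Let $\Gamma$ be quasiconformal. For $n\ge0$ and $|\phi(z)|\ge t>1$,
\begin{equation}\label{explicit}
   |A_n(z)|\le\frac{\sqrt{\varepsilon_n}}{t-1}
   \Bigl(t^{-n}+\frac{t}{1-\kappa^2}\sum_{k=0}^n\sqrt{\varepsilon_{n-k}}\;t^{-k}\Bigr).
\end{equation}
Consequently, if $\varepsilon_n=\mathcal O(n^{-\beta})$ with $\beta>0$, then
uniformly on compact subsets of $\Omega$
\begin{equation}\label{rate}
   A_n(z)=\mathcal O\Bigl(\frac{\sqrt{\varepsilon_n}}{n^{\beta/2}}\Bigr),
   \qquad n\to\infty .
\end{equation}
\end{theorem}

The proof in \cite{BS} writes the infinite Gram matrix of the $f_j$ as $I-C^*C$,
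where $C$ is the Grunsky operator, and quotes the theorem that $\|C\|<1$. It then
shows that the Cholesky factor $R$ is boundedly invertible on $\ell^2$, and derives
two estimates for $R^{-1}-R^*$: one for the norms of its rows and, through a
resolvent formula, one for its entries. Finally, $p_n-f_n$ is split into three
parts, two of which are handled by the first estimate and one by the second. We
know of no other proof. The refinement for corners by Mi\~na-D\'iaz and Wennman
\cite[Proposition 2.1]{MW} builds on this argument, while H\"ubner's recent method
for weighted polynomials \cite{Hub} assumes a smooth boundary.

From \cite{BS} we keep the expansion of $p_n$ in the basis $\{f_j\}$ and the
statement of the bound for its coefficients (Theorem~\ref{thm_coeff}). We obtain
that bound from the inequality $|N_{j,n}|^2\le N_{j,j}N_{n,n}$ for a finite positive
semidefinite matrix $N$. This replaces the Grunsky operator, the Cholesky factor
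and the resolvent formula. We then sum the expansion term by term, so that the row
estimate and the splitting are not needed either.

The same coefficient bound applies to the Bergman shift, whose matrix entries
$H_{j,n}=\langle zp_n,p_j\rangle$ satisfy $zp_n=\sum_{j=0}^{n+1}H_{j,n}p_j$.

\begin{theorem}\label{thm2}
Let $\Gamma$ be quasiconformal, and put $s=\max_{z\in\Gamma}|z|$ and
$\varepsilon_{-1}=0$. For $n\ge0$ and $-1\le k\le n$,
\[
   \Bigl|H_{n-k,n}-\sqrt{\frac{n+1}{n-k+1}}\,\psi_{-k}\Bigr|
   \le\frac{2s\sqrt{k+2}}{(1-\kappa^2)^{3/2}}\,
   \max(\varepsilon_{n-k-1},\dots,\varepsilon_{n+1}).
\]
\end{theorem}

This is \cite[Theorem 1.2]{BS} with $\sqrt{k+2}$ in place of $k+2$. Its deduction
from the coefficient bound follows \cite[\S 4]{BS}, and the small gain comes from
the Cauchy--Schwarz inequality.

In \S\ref{sec2} we locate the eigenvalues of the Gram matrix, deduce the coefficient
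bound, and look at the ellipse. Theorems~\ref{thm1} and~\ref{thm2} are proved in
\S\ref{sec3}.

\section{The Gram matrix and quasiconformal boundaries}\label{sec2}

In this section we estimate the coefficients $d_{j,n}$ in
\begin{equation}\label{expansion}
   p_n=f_n+\sum_{j=0}^n d_{j,n}f_j .
\end{equation}
We begin with a known lemma. Its first part is the area theorem; compare
K\"uhnau \cite{Kue} and \cite[Lemma 2.2]{BS}. Its second part is a form of the
strengthened Grunsky inequality \cite[\S 9.4]{Pom}, familiar from the work of
\c{C}avu\c{s} and Shen on Faber series; see the survey \cite[\S 5]{SS}. That
inequality is quoted in \cite{BS}. To be self-contained we prove it, by a version
of the classical area method.

\begin{lemma}\label{lem}
Every polynomial $p=\sum_{j=0}^n y_jf_j$ satisfies
\begin{align}
   \|p\|^2&=\sum_{j=0}^n|y_j|^2-\Bigl\|\sum_{j=0}^n y_jr_j\Bigr\|_{L^2(\mathbb D^*)}^2,
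   \label{area}\\
   \|p\|^2&\ge(1-\kappa^2)\sum_{j=0}^n|y_j|^2. \label{lower}
\end{align}
In particular, $\|f_j\|^2=1-\varepsilon_j$, and so $\varepsilon_j\le1$.
\end{lemma}

\begin{proof}
Let $P'=p$ and $U=P\circ\psi$, and expand $U(w)=\sum_{k\le n+1}c_kw^k$ for $|w|>1$.
By \eqref{residual},
\[
   y_j=\sqrt{\pi(j+1)}\,c_{j+1},\qquad
   \sum_j y_jr_j(w)=\sum_{k<0}kc_kw^{k-1}.
\]
Hence the right-hand side of \eqref{area} equals $\pi\sum_k k|c_k|^2$. For $t>1$,
Green's formula gives
\[
   \int_{\psi(t\mathbb D)}|p|^2\,dA=\frac1{2i}\int_{|w|=t}\overline U\,U'\,dw
   =\pi\sum_k k|c_k|^2t^{2k}.
\]
Letting $t\downarrow1$ proves \eqref{area}, by monotone convergence and because
$\Gamma$ has area zero.

Next we apply Green's formula to $U\overline{u_j}$ on $\mathbb D$. This function is
continuous and in $W^{1,2}_{\rm loc}(\mathbb C)$, so the formula holds by
mollification, and gives
\[
   \int_{\mathbb D}\partial U\;\overline{u_j}\,dA
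   =\frac12\sqrt{\frac{j+1}{\pi}}\int_0^{2\pi}U(e^{i\theta})e^{-i(j+1)\theta}\,d\theta
   =y_j .
\]
As $\partial U=(p\circ\psi)\,\partial\psi$, Bessel's inequality and \eqref{qc} yield
\[
   (1-\kappa^2)\sum_j|y_j|^2
   \le\int_{\mathbb D}|p\circ\psi|^2
   \bigl(|\partial\psi|^2-|\overline\partial\psi|^2\bigr)\,dA=\|p\|^2 . \qedhere
\]
\end{proof}

We come to the key step, a new proof of an estimate from \cite[Theorem 2.4]{BS}.

\begin{theorem}\label{thm_coeff}
For $0\le j\le n$,
\[
   |d_{j,n}|\le\frac{\sqrt{\varepsilon_j\varepsilon_n}}{1-\kappa^2}.
\]
\end{theorem}

\begin{proof}
Let $M=(\langle f_k,f_j\rangle)_{j,k=0}^n$. By Lemma~\ref{lem}, the eigenvalues of
$M$ lie in $[1-\kappa^2,1]$, and $M_{j,j}=1-\varepsilon_j$. On that interval
$0\le x^{-1}-1\le(1-x)/(1-\kappa^2)$. Diagonalizing $M$, we get in the order of
Hermitian matrices
\[
   0\le N:=M^{-1}-I\le\frac{I-M}{1-\kappa^2}.
\]
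The first inequality bounds the entries of $N$ by its diagonal, and the second
bounds the diagonal:
\begin{equation}\label{psd}
   |N_{j,n}|\le\sqrt{N_{j,j}N_{n,n}}
   \le\frac{\sqrt{\varepsilon_j\varepsilon_n}}{1-\kappa^2}.
\end{equation}
Now write $p_n=\sum_j a_jf_j$, so that $a_n>0$. Orthonormality says that
$(Ma)_j=\langle p_n,f_j\rangle=\delta_{j,n}/a_n$. Thus $a_na$ is the last column of
$M^{-1}$, that is,
\[
   N_{j,n}=a_na_j-\delta_{j,n}.
\]
Since $N_{n,n}\ge0$ we have $a_n\ge1$, and therefore
$|d_{j,n}|=|a_j-\delta_{j,n}|\le|N_{j,n}|$.
\end{proof}

The rest of this section concerns sharpness and is not used in \S\ref{sec3}.

\begin{remark}
From $x^{-1}-1\ge1-x$ we also get $a_n^2-1=N_{n,n}\ge\varepsilon_n$; compare
\cite[Lemma 2.4]{Sty}. Hence $A_n(\infty)=a_n-1\ge\varepsilon_n/3$, and by the
maximum principle $\max_{|\phi|=t}|A_n|\ge\varepsilon_n/3$ for every $t>1$. The
uniform rate \eqref{rate} is therefore exact whenever
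$\varepsilon_n\asymp n^{-\beta}$. This happens, with $\beta=1$, for the domain with
corners studied by Mi\~na-D\'iaz \cite{MD}.
\end{remark}

\subsection{An example}

As in \cite[\S 2.1]{BS}, let $\Gamma$ be an ellipse. For $0<\kappa<1$ take
$\psi(w)=w+\kappa/w$, extended to $\mathbb D$ by $w+\kappa\overline w$. Then
$F_n(\psi(w))=w^n+\kappa^nw^{-n}$ for $n\ge1$, so the $r_n$ are mutually orthogonal
and $\varepsilon_n=\kappa^{2n+2}$. The matrix $M$ is diagonal, and there is equality
in \eqref{lower} and \eqref{psd} for $n=0$. Moreover,
\[
   A_n(z)=\frac{1-\sqrt{\varepsilon_n}\,\phi(z)^{-2n-2}}{\sqrt{1-\varepsilon_n}}-1 .
\]
Choosing $1<|\phi(z)|<\kappa^{-1/2}$, we see that the right-hand side of
\eqref{rate} cannot in general be replaced by $\mathcal O(\varepsilon_n)$.

\section{Proofs of the main theorems}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By continuity we may assume $z\ne\infty$. Put $w=\phi(z)$. By \eqref{residual} and
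\eqref{expansion},
\begin{equation}\label{error}
   A_n(z)=\frac{r_n(w)}{u_n(w)}+\sum_{j=0}^n d_{j,n}\,\frac{u_j(w)+r_j(w)}{u_n(w)}.
\end{equation}
The disk of radius $t-1$ about $w$ lies in $\mathbb D^*$, so the mean value
inequality gives $\pi(t-1)^2|r_j(w)|^2\le\varepsilon_j\le1$. Hence, for $j\le n$,
\[
   \Bigl|\frac{r_j(w)}{u_n(w)}\Bigr|\le\frac{\sqrt{\varepsilon_j}\;t^{-n}}{t-1},
   \qquad
   \Bigl|\frac{u_j(w)+r_j(w)}{u_n(w)}\Bigr|
   \le t^{j-n}+\frac{t^{-n}}{t-1}\le\frac{t}{t-1}\,t^{j-n}.
\]
Inserting these bounds and Theorem~\ref{thm_coeff} into \eqref{error} gives
\eqref{explicit}, with $k=n-j$.

Suppose now that $\sqrt{\varepsilon_j}\le c\,(j+1)^{-\beta/2}$ for all $j\ge0$.
Since $n+1\le(n-k+1)(k+1)$ for $0\le k\le n$,
\[
   \sum_{k=0}^n\sqrt{\varepsilon_{n-k}}\;t^{-k}
   \le\frac{c}{(n+1)^{\beta/2}}\sum_{k=0}^\infty(k+1)^{\beta/2}t^{-k}
   =\mathcal O(n^{-\beta/2}).
\]
Also $t^{-n}=\mathcal O(n^{-\beta/2})$. Each compact subset of $\Omega$ lies in
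$\{|\phi|\ge t\}$ for some $t>1$, so \eqref{rate} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $j=n-k$, and let $L(p)$ be the coefficient of $f_j$ when a polynomial $p$ is
expanded in the basis $\{f_\ell\}$. By \eqref{residual}, $L(p)$ is
$\sqrt{\pi/(j+1)}$ times the Laurent coefficient of $w^j$ in $\psi'(w)p(\psi(w))$.
For $p=zf_n$ this function is $\psi u_n+\psi r_n$, and $\psi r_n=\mathcal O(1/w)$.
Therefore
\[
   L(zf_n)=\sqrt{\frac{n+1}{j+1}}\,\psi_{-k}.
\]
Apply $L$ to $zp_n=\sum_{\ell=0}^{n+1}H_{\ell,n}p_\ell$ and use \eqref{expansion} on
both sides. As $L$ vanishes on polynomials of degree less than $j$, we obtain
\[
   H_{j,n}-L(zf_n)=L(zq)-\sum_{\ell=j}^{n+1}d_{j,\ell}H_{\ell,n},
   \qquad q=\sum_{\ell=\max(j-1,0)}^n d_{\ell,n}f_\ell .
\]
Each of the two sums has at most $k+2$ terms. By Theorem~\ref{thm_coeff}, the
vectors $(d_{j,\ell})_\ell$ and $(d_{\ell,n})_\ell$ occurring in them have Euclidean
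norm at most
\[
   \eta=\frac{\sqrt{k+2}}{1-\kappa^2}\,\max(\varepsilon_{j-1},\dots,\varepsilon_{n+1}).
\]
Since $\sum_\ell|H_{\ell,n}|^2=\|zp_n\|^2\le s^2$, the first sum has modulus at most
$s\eta$. By \eqref{lower} and \eqref{area},
\[
   \sqrt{1-\kappa^2}\,|L(zq)|\le\|zq\|\le s\|q\|\le s\eta .
\]
Thus $|H_{j,n}-L(zf_n)|\le2s\eta/\sqrt{1-\kappa^2}$, which is the assertion.
\end{proof}

\end{document}
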